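# The Sample Complexity of Replicable Hypothesis Selection at Every Approximation Factor from 2 to 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** An estimator is replicable if two runs on independent samples, with a shared random seed, return the same answer with probability at least $1-\rho$. We determine the cost of this requirement in hypothesis selection, where an unknown distribution is to be estimated nearly as well as by the best of $N$ given hypotheses. For approximation factor $2+\gamma$ with $0\le\gamma\le1$, additive error $\epsilon$, failure probability $\delta$ and $N\ge\epsilon^{-2}$, the sample complexity is of order
$$\frac{\log^2N}{\rho^2\epsilon^2(\gamma^2+\epsilon)}+\frac{\log(1/\delta)}{\epsilon^2}.$$
Earlier replicable bounds treated factor 3 and left logarithmic gaps, which we close. At the optimal factor 2 the dependence on the accuracy becomes $\epsilon^{-3}$, a polynomial loss that does not occur without replicability. We also obtain the replicable minimax rate for Hölder densities.

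## 1 Introduction

Yatracos [18] and Devroye and Lugosi [10] reduced density estimation to the following finite problem. We are given distributions $Q_1,\dots,Q_N$ and i.i.d. observations $X=(X_1,\dots,X_n)$ from an arbitrary $P$. We seek a distribution $\hat Q$ such that, with probability at least $1-\delta$,
$$\mathsf{TV}(\hat Q,P)\le C\cdot\mathsf{OPT}+\epsilon,\qquad \mathsf{OPT}=\min_i\mathsf{TV}(Q_i,P).\tag{1}$$
The best factor is $C=3$ for proper estimators, which return one of the $Q_i$, and $C=2$ for unrestricted estimators [5, 9]. Up to logarithmic factors, both are attained with $\epsilon^{-2}\log N$ observations [4, 10]. In the classical setting, therefore, the optimal factor is essentially free.

Following Impagliazzo, Lei, Pitassi and Sorrell [14], an estimator $\hat Q(X,\xi)$ with random seed $\xi$ is called *$\rho$-replicable* if, for every $P$ and independent samples $X,X'\sim P^n$,
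$$\mathbb P\{\hat Q(X,\xi)=\hat Q(X',\xi)\}\ge1-\rho.\tag{2}$$
Aamand, Aliakbarpour, Chen, Narayanan and Silwal [1] studied (1) under this constraint, with $C=3$. They gave an algorithm that uses $O(\rho^{-2}\epsilon^{-2}\log^5N)$ observations. Their Table 1 also records two other bounds:

- an upper bound $O(\rho^{-2}\epsilon^{-2}\log^2N\log(1/\rho))$, from an inefficient reduction to private hypothesis selection [6, 7];
- a lower bound $\Omega(\rho^{-2}\epsilon^{-2}\log^2N/\log(1/\epsilon))$, derived from [12].

This leaves open the exact order at factor 3. It also leaves open the whole range $2\le C<3$, for which we know of no earlier replicable result.

We settle both questions. Let $n^*$ be the smallest $n$ such that every list of $N$ hypotheses admits an estimator satisfying (2), and satisfying (1) with $C=2+\gamma$ for every $P$. For $0\le\gamma\le1$, $\epsilon,\rho\le1/100$, $\delta\le1/400$ and $N\ge\epsilon^{-2}$, we prove
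$$n^*\asymp\frac{\log^2N}{\rho^2\epsilon^2(\gamma^2+\epsilon)}+\frac{\log(1/\delta)}{\epsilon^2}.\tag{3}$$
The cost increases as the factor decreases, until $\gamma$ reaches $\sqrt\epsilon$. At factor 2 the first term is $\rho^{-2}\epsilon^{-3}\log^2N$.

The upper bound comes from a sequence of tests between a candidate estimate and the hypotheses. Bousquet, Kane and Moran [5] reach factor 2 with $[0,1]$-valued tests. We show that the tests may exceed 1 wherever the candidate lies below the hypothesis. This gains a term quadratic in the distance between the two, which absorbs the regret of an online learner after $O(1/(\gamma^2+\epsilon))$ rounds. The lower bound shows that a nearly optimal factor forces the estimator to learn $(\gamma^2+\epsilon)^{-1}\log N$ parameters, although a single hypothesis carries only $\log N$ bits.

Section 2 introduces the tests, and Section 3 builds the estimator from them. Section 4 gives the matching lower bound. Section 5 treats Hölder densities, and Section 6 discusses what remains open. The proofs are in Section 7.

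We use the following notation. Write $[N]=\{1,\dots,N\}$, $a_+=\max(a,0)$ and $Pf=\int f\,dP$, and let $P_n$ be the empirical distribution. The total variation distance is $\mathsf{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. We put $\mu=\sum_iQ_i$ and fix densities $q_i=dQ_i/d\mu$ with values in $[0,1]$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants unless stated otherwise. Throughout, $N\ge2$, $\gamma\in[0,1]$, $\epsilon,\rho,\delta\in(0,1)$ and $0/0=0$.

## 2 Testing a Candidate

Let $R$ be a candidate estimate with $\mu$-density $r$. By the triangle inequality, $\mathsf{TV}(R,P)\le2\mathsf{TV}(Q_i,P)$ whenever some test $0\le f\le1$ satisfies $(Q_i-P)f\ge\mathsf{TV}(Q_i,R)$. Because $P$ is nonnegative, larger tests work as well.

**Theorem 2.1.** *Let $f$ be measurable with*
$$0\le f\le w_{i,r}:=1+\gamma+\frac{(q_i-r)_+}{q_i}.$$
*Then, for every $P$,*
$$\mathsf{TV}(R,P)\le(2+\gamma)\mathsf{TV}(Q_i,P)+\mathsf{TV}(Q_i,R)-(Q_i-P)f.$$

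The extra height is useful because of the following consequence of the Cauchy–Schwarz inequality:
$$\int w_{i,r}\,(q_i-r)_+\,d\mu\ge(1+\gamma)\mathsf{TV}(Q_i,R)+\mathsf{TV}^2(Q_i,R).\tag{4}$$

We also use the classical Scheffé sets [10]. Let $\mathcal A_i$ consist of the sets $\{q_i>q_j\}$ and $\{q_i\ge q_j\}$ for $j\in[N]$, and define
$$v_i=\max_{A\in\mathcal A_i}(Q_i-P_n)(A)\ge0 .$$
For $A=\{q_i>q_j\}$ we have $\mathsf{TV}(Q_i,Q_j)=(Q_i-P_n)(A)+(Q_j-P_n)(A^c)$. Hence
$$\mathsf{TV}(Q_i,Q_j)\le v_i+v_j.\tag{5}$$

## 3 Construction of Upper Bounds

Put $k=\lceil225/(\gamma^2+\epsilon)\rceil$. The estimator selects a *path* $I=(i_0,\dots,i_k)\in[N]^{k+1}$ and returns a distribution determined by that path. The candidates and tests defined below do not depend on the data.

**Candidates.** Let $\nu$ be the product of $\mu$ and Lebesgue measure on $(0,1)$. Inner products and norms are those of $L^2(\nu)$. Represent $Q_i$ by its subgraph $a_i(x,y)=\mathbb I\{y<q_i(x)\}$. This function belongs to the closed convex set
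$$U=\Big\{u:\ 0\le u\le1,\ \int u\,d\nu=1\Big\}.$$
Starting from $G_0=0$, define for $t=1,\dots,k$
$$u_t=\arg\max_{u\in U}\Big\{\langle G_{t-1}+(1+\gamma)a_{i_0},u\rangle-\sqrt k\,\|u-a_{i_0}\|^2\Big\},$$
$$r_t(x)=\int_0^1u_t(x,y)\,dy,\qquad w_t=w_{i_t,r_t},\qquad G_t=G_{t-1}+w_ta_{i_t}.$$
We fix a $[0,1]$-valued version of each $u_t$. Then $r_t$ is the density of a distribution $R_t$ that depends only on $i_0,\dots,i_{t-1}$. The output associated with the path is
$$\hat Q_I=\frac1k\sum_{t=1}^kR_t.$$

**Tests.** For a complete path, let $m=\inf\{c\ge0:\nu(G_k>c)\le1\}$. At each point $x$, order the times $t\in[k]$ by decreasing $q_{i_t}(x)$, breaking ties by index, and set
$$f_t^I(x)=\min\Big\{w_t(x),\ \Big(m-\sum_{s\text{ before }t}w_s(x)\Big)_+\Big\}.$$
Let $\mathcal F(i_0,\dots,i_t)$ consist of the indicators of the sets in $\mathcal A_{i_t}$, together with the functions $f_t^I$ for all paths $I$ that extend $(i_0,\dots,i_t)$. Every member lies between $0$ and $w_t\le3$, so Theorem 2.1 applies to it.

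**Scores.** Define $S_0(i)=-\sqrt k\,v_i$ and, for $t\ge1$,
$$S_t(i)=\mathsf{TV}(Q_i,R_t)-\max_{f\in\mathcal F(i_0,\dots,i_{t-1},i)}(Q_i-P_n)f .$$
The dependence of $S_t$ on $i_0,\dots,i_{t-1}$ is suppressed. A large value of $S_t(i)$ means that the tests fail to certify $R_t$ against $Q_i$. The *gap* of a path is
$$\Gamma(I)=\sum_{t=0}^k\Big[\max_iS_t(i)-S_t(i_t)\Big].\tag{6}$$
Along a path with a small gap, the candidates are certified on average against all hypotheses.

**Theorem 3.1.** *For every sample and every path,*
$$\sum_{t=1}^k\max_iS_t(i)\le\frac{k\epsilon}4+6\Gamma(I).$$

It remains to choose such a path replicably. The next result holds for any family of scores and any $k\ge0$.

**Theorem 3.2.** *Suppose that changing one observation changes $S_t(i)$ by at most $c_t/n$, for all $i,i_0,\dots,i_{t-1}$. For every $\tau>0$ there is a randomized rule that always returns a path with $\Gamma(I)<2\tau$ and is $\rho$-replicable for*
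$$\rho=\frac{12\log(2N^{k+1})}{\tau\sqrt n}\Big(\sum_{t=0}^kc_t^2\Big)^{1/2}.$$

Our estimator is $\hat Q_I$, where $I$ is chosen by this rule with $\tau=k\epsilon/24$.

**Theorem 3.3.** *There is an absolute constant $C_0$ such that, whenever*
$$n\ge C_0\Big(\frac{\log^2N}{\rho^2\epsilon^2(\gamma^2+\epsilon)}+\frac{\log(1/\delta)}{\epsilon^2}\Big),$$
*the estimator $\hat Q_I$ is $\rho$-replicable and satisfies (1) with $C=2+\gamma$, with probability at least $1-\delta$, for every $P$.*

A single selection step gives a proper estimator.

**Corollary 3.1.** *There is a proper $\rho$-replicable estimator that satisfies (1) with $C=3$, with probability at least $1-\delta$, using $O(\rho^{-2}\epsilon^{-2}\log^2N+\epsilon^{-2}\log(1/\delta))$ observations.*

**Remark 3.1.** Several ingredients are known.

- The update for $u_t$ is optimistic follow-the-regularized-leader [17].
- The tests $f_t^I$ are a weighted form of the quantile tests in the duality argument of [5].
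- The rule in Theorem 3.2 combines the exponential mechanism [16] with correlated sampling [3], as in [6, 11, 13].
- For truncated Gibbs weights in replicable classification, see [19]. For the composition of replicable procedures, see [2].

The new steps are Theorem 2.1 and its use in Theorem 3.1. A regret of order $\sqrt k$ would by itself call for $k\asymp\epsilon^{-2}$ rounds. The quadratic term in (4) reduces this to $\epsilon^{-1}$, and the lower bound shows that the resulting sample size is optimal.

## 4 Lower Bounds

We first bound the correlation between a replicable statistic and an unknown parameter. Consider a model $\{P_\theta:\theta\in\mathbb R^D\}$ whose densities are bounded above and away from zero and have bounded continuous derivatives in $\theta$. Assume that the Fisher information of one observation is at most $\kappa I_D$.

**Theorem 4.1.** *Let the coordinates of $\theta$ be independent with density $(2a)^{-1}e^{-|t|/a}$, and let $X\sim P_\theta^n$. If $M(X,\xi)$ is $\rho$-replicable and takes values in the Euclidean unit ball of $\mathbb R^D$, then*
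$$\mathbb E\langle\operatorname{sign}\theta,M\rangle\le8\rho\big(\sqrt D+a\sqrt{n\kappa}\big).$$

The connection between replicability and surface area that underlies this inequality is due to Hopkins, Impagliazzo, Kane, Liu and Ye [12]. Our proof uses integration by parts, in the manner of the score attack in differential privacy [8]. It requires only that $M$ be correlated with $\theta$. This matters here because (1) constrains the output in only one direction at a time.

**Theorem 4.2.** *Let $\epsilon,\rho\le1/100$, $\delta\le1/400$ and $N\ge\epsilon^{-2}$. Then*
$$n^*\gtrsim\frac{\log^2N}{\rho^2\epsilon^2(\gamma^2+\epsilon)}+\frac{\log(1/\delta)}{\epsilon^2}.$$

Theorems 3.3 and 4.2 together prove (3). The case $\gamma=1$ shows that Corollary 3.1 is optimal as well.

**Remark 4.1.** The proof hides small holes and spikes in the sampling density. This device was used in [5, 9] to identify the best approximation factors. We use it to turn a factor close to 2 into many linear constraints on the output.

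## 5 Application to Hölder Densities

Let $\mathcal H$ be the class of densities on $[0,1]$ with $\beta$-Hölder norm at most $B$, where $\beta>0$ and $B>1$. Constants in this section may depend on $\beta$ and $B$.

**Corollary 5.1.** *Let $\rho\le1/100$, $\delta\le1/400$, and let $\epsilon$ be sufficiently small. The sample complexity of $\rho$-replicable estimation over $\mathcal H$, to total variation error $\epsilon$ with probability $1-\delta$, is of order*
$$\rho^{-2}\epsilon^{-2-2/\beta}+\epsilon^{-2}\log(1/\delta).$$
*With this many observations one can guarantee $\mathsf{TV}(\hat Q,P)\le3\inf_{Q\in\mathcal H}\mathsf{TV}(Q,P)+\epsilon$ for every $P$.*

For fixed $\delta$, the replicable minimax rate is thus $(\rho^2n)^{-\beta/(2\beta+2)}$, whereas the classical rate is $n^{-\beta/(2\beta+1)}$. If an unknown fraction $\zeta$ of the data comes from an arbitrary distribution, the same estimator remains replicable. Its error for the uncontaminated density is then at most $4\zeta+\epsilon$.

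## 6 Discussion

Our results concern sample size. The rule in Corollary 3.1 needs only $O(N^2)$ Scheffé probabilities. The estimator of Theorem 3.3, however, ranges over $N^{k+1}$ paths, and we do not know whether its guarantee is attainable in polynomial time when $\gamma=0$.

The lower bound assumes $N\ge\epsilon^{-2}$, so the exact order for shorter lists is not determined here. For Hölder densities, Theorem 3.3 gives factor 2 with $O(\rho^{-2}\epsilon^{-3-2/\beta})$ observations at fixed $\delta$. We have not shown that this is necessary for that particular class.

## 7 Proofs

### 7.1 Proofs in Sections 2 and 3

**Proof of Theorem 2.1.** Write $P=p\mu+P^\perp$ with $P^\perp$ singular with respect to $\mu$, and abbreviate $q=q_i$. We claim that, pointwise,
$$(p-r)_+\le(p-q)_++(1+\gamma)(q-p)_++(q-r)_++f\,(p-q).\tag{7}$$
If $p\ge q$, this follows from $(p-r)_+\le(p-q)+(q-r)_+$ and $f\ge0$. If $p<q$, the bound $f\le w_{i,r}$ shows that the right side is at least
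$$(q-r)_+-\frac{(q-r)_+}q(q-p)=\Big(p-\frac pq\,r\Big)_+\ge(p-r)_+.$$

Integrate (7) and add the total mass $|P^\perp|$ to both sides. The left side becomes $\mathsf{TV}(R,P)$. On the right, use $\int fp\,d\mu\le Pf$ and
$$\int(p-q)_+d\mu+|P^\perp|=\int(q-p)_+d\mu=\mathsf{TV}(Q_i,P).\qquad\blacksquare$$

**Proof of Theorem 3.1.** For $t\in[k]$, put
$$\eta_t=\mathsf{TV}(Q_{i_t},R_t),\qquad D_t=\max_{f\in\mathcal F(i_0,\dots,i_t)}(Q_{i_t}-P_n)f,$$
so that $S_t(i_t)=\eta_t-D_t$. Let $H=\sum_t\eta_t$, $D=\sum_tD_t$ and $g=v_{i_0}-\min_iv_i$. The term $t=0$ in (6) equals $\sqrt k\,g$. It therefore suffices to show
$$H-D\le k\epsilon/4+6\sqrt k\,g.\tag{8}$$
We may assume $D<H$. Since $D_t\ge v_{i_t}$, inequality (5) gives
$$\mathsf{TV}(Q_{i_t},Q_{i_0})\le2D_t+g.\tag{9}$$

*Step 1: the tests dominate the loss of a fixed comparator.* The definition of $m$ gives $\nu(G_k>m)\le1\le\nu(G_k\ge m)$. So there is $u^*\in U$ equal to 1 on $\{G_k>m\}$ and to 0 on $\{G_k<m\}$. Put
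$$\Lambda=\langle G_k,1-u^*\rangle=\int\min(G_k,m)\,d\nu-m .$$
For every $(x,y)$, the times with $q_{i_t}(x)>y$ form an initial segment of the order used to define $f_t^I(x)$. Hence
$$\sum_tf_t^Ia_{i_t}=\min(G_k,m),\qquad\sum_tf_t^I\le m$$
everywhere. It follows that
$$D\ge\sum_t(Q_{i_t}-P_n)f_t^I\ge\Lambda.\tag{10}$$

*Step 2: the regret inequality.* Write $h=(1+\gamma)a_{i_0}$ and $\ell_t=w_ta_{i_t}$, and define
$$\Phi(G)=\max_{u\in U}\big\{\langle G,u\rangle-\sqrt k\|u-a_{i_0}\|^2\big\}.$$
Strong concavity at the maximizer $u_t$ gives
$$\Phi(G_t)\le\Phi(G_{t-1}+h)+\langle\ell_t-h,u_t\rangle+\frac{\|\ell_t-h\|^2}{4\sqrt k}.$$
Also $\Phi(G_{t-1}+h)\le\Phi(G_{t-1})+\langle h,u_t\rangle$ and $\Phi(0)=0$. Sum over $t$, and bound $\Phi(G_k)$ from below by evaluating at $u^*$. This yields
$$\sum_t\langle\ell_t,1-u_t\rangle\le\Lambda+\sqrt k\|u^*-a_{i_0}\|^2+\frac1{4\sqrt k}\sum_t\|\ell_t-h\|^2.\tag{11}$$

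*Step 3: bounding each term.* We have $\int_0^{q_{i_t}}(1-u_t)\,dy\ge(q_{i_t}-r_t)_+$. By (4), the left side of (11) is therefore at least
$$(1+\gamma)H+\sum_t\eta_t^2\ge(1+\gamma)H+H^2/k.$$

Next, $\|a_i-a_j\|^2=\|a_i-a_j\|_1=2\mathsf{TV}(Q_i,Q_j)$. Since $w_t\ge1$, we also have $\|u^*-a_{i_t}\|_1=2\langle a_{i_t},1-u^*\rangle\le2\langle\ell_t,1-u^*\rangle$. Average the triangle inequality over $t$ and use (9) and (10):
$$\|u^*-a_{i_0}\|^2\le\|u^*-a_{i_0}\|_1\le\frac{2\Lambda}k+\frac{4D}k+2g\le\frac{6D}k+2g.$$

Finally, let $e_t=w_t-1-\gamma$. Then $0\le e_t\le1$ and $\int e_tq_{i_t}\,d\mu=\eta_t$. Since $\ell_t-h=(1+\gamma)(a_{i_t}-a_{i_0})+e_ta_{i_t}$,
$$\|\ell_t-h\|^2\le16\,\mathsf{TV}(Q_{i_t},Q_{i_0})+2\eta_t\le32D_t+16g+2\eta_t.$$

Substitute these bounds in (11) and use $\Lambda\le D<H$. We obtain
$$H-D\le\Big(\frac{15}{\sqrt k}-\gamma\Big)H-\frac{H^2}k+6\sqrt k\,g\le\frac k4\Big(\frac{15}{\sqrt k}-\gamma\Big)_+^2+6\sqrt k\,g.$$
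The choice of $k$ gives $15/\sqrt k\le\gamma+\sqrt\epsilon$, and (8) follows. $\blacksquare$

**Proof of Theorem 3.2.** Put $\lambda=\tau^{-1}\log(2N^{k+1})$ and $V=(\sum_tc_t^2)^{1/2}$. Let $K_X$ be the law of a path drawn sequentially, with $i_t=i$ chosen with probability proportional to $e^{\lambda S_t(i)}$. At each step, the conditional expectation of $e^{\lambda(\max_iS_t(i)-S_t(i_t))}$ is at most $N$. Thus
$$K_X(\Gamma>\tau)\le N^{k+1}e^{-\lambda\tau}=1/2.$$

Let $\psi(s)=\min\{1,(2-s/\tau)_+\}$ and $W_X(I)=K_X(I)\psi(\Gamma(I))$. The measure $W_X$ has mass at least $1/2$ and is supported on $\{\Gamma<2\tau\}$. Let $\tilde K_X$ be its normalization. The seed consists of independent standard exponential variables $E_I$, and the rule returns $\arg\min_IE_I/\tilde K_X(I)$.

Apply this rule with the same seed to two laws $K$ and $K'$. Both return a given $I$ in their common support with probability
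$$\Big[\sum_J\max\Big\{\frac{K(J)}{K(I)},\frac{K'(J)}{K'(I)}\Big\}\Big]^{-1}\ge\frac{\min\{K(I),K'(I)\}}{1+\mathsf{TV}(K,K')}.$$
Summing over $I$ shows that they disagree with probability at most $\|K-K'\|_1$. Moreover, $\|\tilde K_X-\tilde K_{X'}\|_1\le4\|W_X-W_{X'}\|_1$. So for any nonrandom measure $W_*$, two runs disagree with probability at most
$$8\,\mathbb E\|W_X-W_*\|_1.\tag{12}$$

Define $K_*$ in the same way as $K_X$, with the scores replaced by their expectations. Take $W_*(I)=K_*(I)\psi(\mathbb E\Gamma(I))$.

Fix a prefix $(i_0,\dots,i_{t-1})$. Let $\pi$ be the next-step law under $K_*$, and put $Z_i=\lambda(S_t(i)-\mathbb ES_t(i))$. The Kullback–Leibler divergence of $\pi$ from the next-step law under $K_X$ equals
$$\log\sum_i\pi_ie^{Z_i}-\sum_i\pi_iZ_i.$$
The bounded differences inequality gives $\mathbb Ee^{Z_i}\le e^{\lambda^2c_t^2/(8n)}$. By Jensen's inequality, the expected divergence is at most $\lambda^2c_t^2/(8n)$. The chain rule for $\mathrm{KL}(K_*\|K_X)$ averages over prefixes under $K_*$, which does not depend on $X$. With Pinsker's inequality, it gives
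$$\mathbb E\|K_X-K_*\|_1\le\frac{\lambda V}{2\sqrt n}.$$

For a fixed path, $\Gamma(I)$ has bounded differences $2\sum_tc_t/n$, so its variance is at most $(\sum_tc_t)^2/n$. Since $\sqrt{k+1}\le\log(2N^{k+1})$,
$$\mathbb E\big|\psi(\Gamma(I))-\psi(\mathbb E\Gamma(I))\big|\le\frac{\sqrt{k+1}\,V}{\tau\sqrt n}\le\frac{\lambda V}{\sqrt n}.$$
Hence (12) is at most $12\lambda V/\sqrt n$. $\blacksquare$

**Proof of Theorem 3.3.** Theorem 3.2 applies with $c_0=\sqrt k$ and $c_t=3$ for $t\ge1$. For $\tau=k\epsilon/24$, its bound is $O(\sqrt k\log N/(\epsilon\sqrt n))$. This is at most $\rho$ when $C_0$ is large.

There are at most $2N^2+kN^{k+1}$ tests in total, all with values in $[0,3]$. Our sample size exceeds a large multiple of $\epsilon^{-2}(k\log N+\log(1/\delta))$. By Hoeffding's inequality, with probability at least $1-\delta$ every test satisfies $|(P_n-P)f|\le\epsilon/4$.

On this event, apply Theorem 2.1 to an optimal hypothesis. For each $t\in[k]$,
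$$\mathsf{TV}(R_t,P)\le(2+\gamma)\mathsf{OPT}+\max_iS_t(i)+\epsilon/4 .$$
Average over $t$, and use the convexity of total variation, Theorem 3.1 and $\Gamma(I)<k\epsilon/12$. This gives
$$\mathsf{TV}(\hat Q_I,P)\le(2+\gamma)\mathsf{OPT}+\frac\epsilon4+\frac\epsilon2+\frac\epsilon4.\qquad\blacksquare$$

**Proof of Corollary 3.1.** Apply Theorem 3.2 with a single step, score $-v_i$, $c_0=1$ and $\tau=\epsilon/4$. The selected index $\hat\imath$ satisfies $v_{\hat\imath}\le\min_iv_i+\epsilon/2$. Let $i^*$ be an optimal index. With probability at least $1-\delta$, Hoeffding's inequality gives $v_{i^*}\le\mathsf{OPT}+\epsilon/4$. Then (5) yields
$$\mathsf{TV}(Q_{\hat\imath},P)\le\mathsf{OPT}+v_{\hat\imath}+v_{i^*}\le3\mathsf{OPT}+\epsilon.\qquad\blacksquare$$

### 7.2 Proofs in Section 4

**Proof of Theorem 4.1.** Fix the seed. Let $F_y(\theta)=P_\theta^n(M=y)$, and let $\Delta(\theta)$ be the probability that two independent samples give different outputs. Then
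$$\Delta=1-\sum_yF_y^2\ge1-\max_yF_y.$$
The Cauchy–Schwarz inequality, applied to the score function, gives $\|\nabla F_y\|\le\sqrt{n\kappa}/2$.

Let $\chi$ be 0 on $[0,1/2]$, 1 on $[3/4,1]$, and linear in between. Define
$$T(\theta)=\sum_y\chi(F_y(\theta))\,y.$$
The sets $\{F_y>1/2\}$ are open and disjoint. So only countably many $y$ contribute, and at most one contributes at each $\theta$.

If some $F_y\ge3/4$, then $\|T-\mathbb E_\theta M\|\le2\Delta$. Otherwise $\Delta\ge1/4$, and this norm is at most $2\le8\Delta$. In both cases,
$$\langle\operatorname{sign}\theta,\mathbb E_\theta M\rangle\le\langle\operatorname{sign}\theta,T\rangle+8\sqrt D\,\Delta.\tag{13}$$

For bounded Lipschitz $\varphi$, integration by parts against the prior gives $\mathbb E[\varphi(\theta)\operatorname{sign}\theta_l]=a\,\mathbb E\,\partial_l\varphi$. Hence
$$\mathbb E\big[\chi(F_y)\langle\operatorname{sign}\theta,y\rangle\big]=a\,\mathbb E\langle\nabla\chi(F_y),y\rangle\le2a\sqrt{n\kappa}\;\mathbb P\{1/2<F_y<3/4\}.$$
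The events on the right are disjoint, and $\Delta\ge1/4$ on each of them. Summing over $y$ gives
$$\mathbb E\langle\operatorname{sign}\theta,T\rangle\le8a\sqrt{n\kappa}\,\mathbb E\Delta.$$
Combine this with (13). Averaging over the seed, $\mathbb E\Delta\le\rho$, and the result follows. $\blacksquare$

The proof of Theorem 4.2 uses the following model. In this subsection, $d$ and $k$ are positive integers chosen later, and $0<\eta\le1/2$.

Let $\Omega=[d]\times\{\pm1\}^k\times[0,1)$ carry the uniform probability measure. Write $\mathsf E$ for the mean and $\langle\cdot,\cdot\rangle_\Omega$ for the inner product under this measure. A *cell* is a set $\{j\}\times\{z\}\times[0,1)$. For $\theta\in\mathbb R^{d\times k}$, let $P_\theta$ have density $1+\eta g_\theta$, where
$$g_\theta(j,z)=\sin\Big(\sum_{b=1}^k\theta_{jb}z_b\Big).$$
The symmetry $z\mapsto-z$ gives $\mathsf Eg_\theta=0$. The Fisher information in a direction $v$ is at most $2\eta^2\,\mathsf E(\sum_bv_{jb}z_b)^2=2\eta^2\|v\|^2/d$. So we may take $\kappa=2\eta^2/d$.

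For an output $\hat Q$, define a function $\bar g$, constant on cells, by requiring that $1+\eta\bar g$ give every cell the same mass as $\hat Q$. Let $\hat g$ be $\bar g$ clipped to $[-1,1]$. Finally, put
$$s_{\theta,b}(j,z)=\operatorname{sign}(\theta_{jb})z_b,$$
with $\operatorname{sign}0=1$.

**Lemma 7.1.** *Let $\hat Q$ be $\rho$-replicable with $\rho\le1/100$. Suppose that for every $\theta$ and $b$, under $P_\theta^n$,*
$$\mathbb P\Big\{\langle s_{\theta,b},g_\theta-\hat g\rangle_\Omega>\frac1{10\sqrt k}\Big\}\le\frac1{400}.\tag{14}$$
*Then $n\gtrsim d^2k^2/(\eta^2\rho^2)$.*

*Proof.* Define
$$M_{jb}=d^{-1/2}\,2^{-k}\sum_zz_b\,\hat g(j,z).$$
The statistic $M$ is $\rho$-replicable, and $\|M\|\le1$ by Bessel's inequality. Also,
$$\langle\operatorname{sign}\theta,M\rangle=\sqrt d\sum_b\langle s_{\theta,b},\hat g\rangle_\Omega.$$

Take the prior of Theorem 4.1 with $a=k^{-1/2}$. We have
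$$2^{-k}\sum_zz_bg_\theta(j,z)=\sin\theta_{jb}\prod_{b'\ne b}\cos\theta_{jb'}.$$
A single coordinate satisfies $\mathbb E[\operatorname{sign}\theta_{jb}\sin\theta_{jb}]=a/(1+a^2)$ and $\mathbb E\cos\theta_{jb}=1/(1+a^2)$. Therefore
$$\mathbb E\sum_b\langle s_{\theta,b},g_\theta\rangle_\Omega=ka(1+a^2)^{-k}\ge\sqrt k/e.$$

For fixed $\theta$, the functions $s_{\theta,b}$ are orthonormal. So the errors $\langle s_{\theta,b},g_\theta-\hat g\rangle_\Omega$ have sum of squares at most 4. If $J$ of them exceed $1/(10\sqrt k)$, their sum is at most $\sqrt k/10+2\sqrt J$. By (14), $\mathbb EJ\le k/400$, so the expected sum is at most $\sqrt k/5$.

Thus $\mathbb E\langle\operatorname{sign}\theta,M\rangle\ge0.16\sqrt{dk}$. Theorem 4.1 now gives
$$0.16\sqrt{dk}\le0.08\sqrt{dk}+8\rho\eta\sqrt{2n/(dk)},$$
which proves the claim. $\blacksquare$

**Lemma 7.2.** *Let $s$ be a $\{\pm1\}$-valued function of the cell with $\mathsf Es=0$, and let the list of hypotheses contain the density $1+\eta s$. Suppose that for every $P$, the estimator $\hat Q$ satisfies (1) with $C=2+\gamma$, with probability at least $1-\delta$. Then for every $\theta$, under $P_\theta^n$,*
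$$\mathbb P\{\langle s,g_\theta-\hat g\rangle_\Omega>6\eta+2\gamma+2\epsilon/\eta\}\le\delta.$$

*Proof.* Write $g=g_\theta$. Cut each cell into $L$ equal intervals, called *pieces*. View each piece as a circle, and choose in it an independent, uniformly located arc. Define a random distribution $P$ as follows.

- Where $s=1$, the arc has relative length $h=\eta(1-g)/(1+\eta)\le2\eta$. The density is 0 on the arc and $1+\eta$ off it.
- Where $s=-1$, the arc has relative length $\eta^2$. The density is $1-\eta+(1+g)/\eta$ on the arc and $1-\eta$ off it.

The density averages to $1+\eta g$ over each piece. It also has expectation $1+\eta g$ at each point. The distance from $P$ to the hypothesis $1+\eta s$ is nonrandom and equals
$$\tau=\eta\,\mathsf E[\mathbb I_{s=1}(1-g)]=\eta\,\mathsf E[\mathbb I_{s=-1}(1+g)]=\frac\eta2\big(1-\langle s,g\rangle_\Omega\big)\le\eta.$$
In particular, $\mathsf{OPT}\le\tau$.

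Draw the arcs and then the sample from $P^n$. On the event that no two observations share a piece, the marginal density of the sample is exactly that of $P_\theta^n$. This event has probability tending to 1 as $L\to\infty$. Given such a sample, the arcs in the unvisited pieces remain independent and uniform.

Fix a sample of distinct points and a seed, and hence an output $\hat Q$. Let $F$ be the union of the following sets, with the atoms of $\hat Q$ removed:

- the part outside the arcs of each cell with $s=1$ and $\bar g<1$;
- the arcs in each cell with $s=-1$ and $\bar g\ge-1$;
- every cell with $s=-1$ and $\bar g<-1$.

Removing the atoms does not change $P(F)$, which does not depend on the locations of the arcs. Only the nonatomic part of $\hat Q$ contributes to $\hat Q(F)$. Its largest mass on a piece tends to zero as $L\to\infty$. Hence the visited pieces contribute $o(1)$, and the contribution of the other pieces has variance $o(1)$.

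Evaluate $P(F)-\hat Q(F)$ cell by cell. With conditional probability tending to 1,
$$\mathsf{TV}(\hat Q,P)\ge\tau+\eta(1-2\eta)Y-\eta^2-o(1),\tag{15}$$
where
$$Y=\mathsf E\big[\mathbb I_{s=1}(1-\bar g)_++\mathbb I_{s=-1}(-1-\bar g)_+\big].$$

Let $\ell=(-1-\bar g)_+$. Then $(1-\bar g)_+=1-\hat g+\ell$. Also $\hat g\le\bar g+\ell$ and $\mathsf E\bar g=0$, so $\mathsf E\hat g\le\mathsf E\ell$. It follows that
$$Y=\tfrac12\big(1-\mathsf E\hat g-\langle s,\hat g\rangle_\Omega\big)+\mathsf E\ell\ge\tfrac12\big(1-\langle s,\hat g\rangle_\Omega\big).$$
The last expression is at most 1, so (15) gives
$$\mathsf{TV}(\hat Q,P)\ge2\tau+\frac\eta2\langle s,g-\hat g\rangle_\Omega-3\eta^2-o(1).$$

On the other hand, (1) requires $\mathsf{TV}(\hat Q,P)\le2\tau+\gamma\eta+\epsilon$. So for every sample and seed in the event of the lemma, (1) fails with conditional probability tending to 1. The overall failure probability is at most $\delta$ for each $L$. Fatou's lemma completes the proof. $\blacksquare$

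**Proof of Theorem 4.2.** Put $\alpha=\gamma+\sqrt\epsilon$, so that $\alpha^2\asymp\gamma^2+\epsilon$. Lists with fewer than $N$ hypotheses may be padded by repetition.

*Case $\alpha\le1/100$.* Choose
$$\eta=\epsilon/\alpha,\qquad k=\lfloor(100\alpha)^{-2}\rfloor,\qquad d=\lfloor\log_2(N/k)\rfloor.$$
Then $k\asymp\alpha^{-2}$ and $k\le10^{-4}\sqrt N$, so $d\asymp\log N$.

Take as hypotheses the $k2^d\le N$ densities $1+\eta x_jz_b$, indexed by $x\in\{\pm1\}^d$ and $b\in[k]$. They include $1+\eta s_{\theta,b}$ for all $\theta$ and $b$. Since $\eta\le\alpha$,
$$6\eta+2\gamma+2\epsilon/\eta\le10\alpha\le\frac1{10\sqrt k}.$$
Lemma 7.2 therefore gives (14), and Lemma 7.1 gives
$$n\gtrsim\frac{d^2k^2}{\eta^2\rho^2}\asymp\frac{\log^2N}{\rho^2\epsilon^2\alpha^2}.$$

*Case $\alpha>1/100$.* Choose $k=1$, $\eta=40\epsilon$ and $d=\lfloor\log N/\log60\rfloor\asymp\log N$. Take the $60^d$ densities $1+\eta t_jz$, where each $t_j$ is the midpoint of one of 60 equal subintervals of $[-1,1]$.

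For every $P_\theta$ we have $\mathsf{OPT}\le\eta/120$. As $C\le3$, the guarantee (1) gives $\mathsf{TV}(\hat Q,P_\theta)\le\eta/20$. This implies $\mathsf E|\hat g-g_\theta|\le1/10$, so (14) holds. Lemma 7.1 gives $n\gtrsim\rho^{-2}\epsilon^{-2}\log^2N$, which is the required bound in this case.

Finally, take the two hypotheses $\mathrm{Bernoulli}(1/2\pm2\epsilon)$, and let $P$ be one of them. An estimator satisfying (1) distinguishes them with error at most $\delta$. Their Kullback–Leibler divergence is $O(\epsilon^2)$. The standard two-point bound $2\delta\ge\frac12e^{-n\mathrm{KL}}$ then gives $n\gtrsim\epsilon^{-2}\log(1/\delta)$. $\blacksquare$

### 7.3 Proofs in Section 5

**Proof of Corollary 5.1.** The class $\mathcal H$ has an $\epsilon/6$-net in total variation with $\log N\lesssim\epsilon^{-1/\beta}$ [15]. Applying Corollary 3.1 to this net, with additive error $\epsilon/2$, gives the upper bound and the oracle inequality.

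For the lower bound, fix a smooth nonzero $\phi$ supported in $(0,1)$, with $|\phi|\le1$ and $\int\phi=0$. Put $\phi_j(x)=\phi(dx-j+1)$ for $j\in[d]$, and consider
$$p_\theta=1+\eta\sum_{j=1}^d\sin(\theta_j)\phi_j,\qquad\eta=c\,d^{-\beta}.$$
For small enough $c$, these densities lie in $\mathcal H$ and $\eta\le1/2$. Their Fisher information is at most $(2\eta^2/d)I_d$. Choose $d\asymp\epsilon^{-1/\beta}$ such that $\epsilon\le\eta\|\phi\|_2^2/20$.

Let $\hat m_j$ be $d\,\hat Q\phi_j/(\eta\|\phi\|_2^2)$ clipped to $[-1,1]$. If $\mathsf{TV}(\hat Q,P_\theta)\le\epsilon$, then
$$\frac1d\sum_j|\hat m_j-\sin\theta_j|\le\frac1{10}.$$
Take $M=\hat m/\sqrt d$ and the prior with $a=1$, for which $\mathbb E[\operatorname{sign}\theta_j\sin\theta_j]=1/2$. Then
$$\mathbb E\langle\operatorname{sign}\theta,M\rangle\ge(1/2-1/10-2\delta)\sqrt d.$$
Theorem 4.1 gives $n\gtrsim d^2/(\eta^2\rho^2)\asymp\rho^{-2}\epsilon^{-2-2/\beta}$. The term $\epsilon^{-2}\log(1/\delta)$ follows from the two-point bound for the densities $1\pm c'\epsilon\phi$, with $c'$ a sufficiently large constant. $\blacksquare$
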